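# Exact asymptotics for polynomials bounded on equally spaced points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B(n,d)$ be the largest uniform norm on $[-1,1]$ of a polynomial of degree at most $d<n$ that is bounded by $1$ on the equispaced $n$-point grid. Kuijlaars determined $\lim\frac1n\log B(n,\lfloor\alpha n\rfloor)$. We determine $B(n,d)$ itself, up to a factor $1+o(1)$, in every regime in which it tends to infinity. The constant is the geometric mean of a Wallis product taken along Beatty sequences.

## 1. Introduction

Let $E_n$ consist of $n$ equally spaced points in $[-1,1]$, including $\pm1$. For $1\le d<n$ put
$$B(n,d)=\sup_{\deg p\le d}\frac{\|p\|_{[-1,1]}}{\|p\|_{E_n}},\qquad \alpha=\frac dn,\qquad \lambda=\frac{d^2}{n},\qquad r=\sqrt{1-\alpha^2},$$
$$H(\alpha)=\tfrac12\big[(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)\big].$$
Real and complex polynomials give the same supremum.

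### Known results

- Coppersmith and Rivlin [2] proved that $c_1^{\lambda}\le B(n,d)\le c_2^{\lambda}$ for large $n$, with absolute constants $c_2>c_1>1$. See [1, 3] for extensions.
- Rakhmanov [8] proved an essentially sharp pointwise bound on $[-r,r]$, and bounds in the complex plane that are uniform in $d<n$. His method gives estimates that are sharp up to constant or logarithmic factors.
- Kuijlaars [6] proved that $B(n,\lfloor\alpha n\rfloor)=e^{nH(\alpha)+o(n)}$ for fixed $\alpha\in(0,1)$.
- $B(n,n-1)$ is the Lebesgue constant of equispaced interpolation. Turetskii and Schönhage showed that it is asymptotic to $2^n/(en\log n)$; see [10].

To my knowledge, no asymptotic equivalent of $B(n,d)$ was known for any limiting ratio $d/n\in(0,1)$, or for $\sqrt n\ll d\ll n$.

### New results

For $0<\rho\le1$ define
$$a(\rho)=\prod_{k=1}^\infty\Big(1-\frac1{(2\lfloor k/\rho\rfloor+1)^2}\Big)^{-1}.$$
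For $0\le\alpha\le1$ define
$$\mathcal A(\alpha)=\exp\Big\{\frac1\pi\int_0^\pi\log a\Big(1-\frac2\pi\arg(1+re^{i\psi})\Big)\,d\psi\Big\}.$$
The function $\mathcal A$ is continuous and increases from $\mathcal A(0)=2/\sqrt\pi$ to $\mathcal A(1)=4/\pi$ (see §3).

**Theorem 1.** *(a) As $\min(\lambda,n-d)\to\infty$, with no restriction on $d/n$,*
$$\boxed{\,B(n,d)\sim\sqrt{\frac\pi2}\;\frac{\mathcal A(d/n)}{e}\;\frac{e^{nH(d/n)}}{\sqrt\lambda\,\log\lambda}\,}$$

*(b) If $m=n-d\ge1$ is fixed and $n\to\infty$, then*
$$B(n,n-m)\sim\frac{L_{m-1}\,2^n}{e\,n^{(m+1)/2}\log n}.$$
*Here $L_k$ is the minimum of $\mathbb E|S(Z)|$ over monic polynomials $S$ of degree $k$, with $Z$ standard normal.*

For example, if $n^{1/2}\ll d\ll n^{3/4}$, then
$$B(n,d)\sim\frac{\sqrt2}{e}\,\frac{e^{\lambda/2}}{\sqrt\lambda\log\lambda}.$$
Theorem 1 also gives the Coppersmith–Rivlin inequality in a form with matching sides.

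**Corollary 2.** *For all $1\le d<n$, with absolute implied constants,*
$$B(n,d)\asymp\frac{e^{nH(d/n)}}{\sqrt{1+\lambda}\,\log(2+\lambda)}.$$

From now on we rescale the grid to $E=\{\frac12,\frac32,\dots,n-\frac12\}$. Put
$$K_{n,d}(x)=\max\{|p(x)|:\deg p\le d,\ \|p\|_E\le1\},\qquad \Psi_{n,d}(x)=\sqrt{\frac\pi2}\,\frac{e^{nH(\alpha)}\lambda^{-x}}{|\Gamma(\frac12-x)|}.$$
Theorem 1(a) is deduced from the following pointwise result.

**Theorem 3.** *Fix $X>0$. As $\min(\lambda,n-d)\to\infty$,*
$$K_{n,d}(x)\sim\mathcal A(\alpha)\Psi_{n,d}(x)$$
*uniformly for $x\in[-X,X]$ with $\operatorname{dist}(x,E)\ge1/\lambda$.*

By the usual symmetrization, the least uniform error of a degree-$d$ approximation to the OR function on $\{0,1\}^n$ is $1/(1+K_{n,d}(-\frac12))$. In the range of Theorem 3 this error is therefore asymptotic to $\sqrt{2/(\pi\lambda)}\,e^{-nH(\alpha)}/\mathcal A(\alpha)$.

### Method

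A polynomial whose zeros have a smooth density $\rho<1$ looks locally like $A\cos\theta$, with $\theta'=\pi\rho$. On the grid, some harmonics $e^{ik\theta}$ alias to frequencies below $\pi\rho$, so they can be added without raising the degree. Adding them lets $A$ rise to $a(\rho)$ while the grid norm stays at $1$. We solve this local problem and its dual in §3, and transfer both solutions to the grid in §§4–7.

Placing zeros at the quantiles of a measure is a standard technique [8, 9], and our choice of amplitudes follows the classical Bernstein–Szegő scheme. The Beatty nodes in §3 were suggested by work on the discrete Fejér and Turán problems [4, 5].

## 2. Preliminaries

Put $\Lambda=r\lambda$ and $\tau=r^2\lambda$. Since $\tau=\alpha^2(1+\alpha)(n-d)$ and $\alpha^2+r^2=1$, we have $\tau\asymp\min(\lambda,n-d)$.

Through the proof of Theorem 1(a), we work along a sequence with
$$\tau\to\infty,\qquad r\to r_0\in[0,1],$$
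and write $\mathcal A_0=\mathcal A(\sqrt{1-r_0^2})$. By compactness and the continuity of $\mathcal A$, this loses no generality. Statements are meant for large $\tau$; in particular $r\ge\lambda^{-1/2}$. Constants $c,C>0$ may depend on fixed auxiliary data, but not on $n,d$.

### The equilibrium density

Let $b(x)=x(n-x)$ and $x_\pm=n(1\pm r)/2$. Then $\lambda/4\le x_-\le\lambda/2$, and
$$b(x)-d^2/4=(x-x_-)(x_+-x).$$
Put $I=[x_-,x_+]$ and $\delta(x)=\operatorname{dist}(x,\{x_-,x_+\})$. On $[0,n]$ define
$$\sigma=\frac2\pi\arccos\frac d{2\sqrt b}\ \text{ on } I,\qquad \sigma=0\ \text{ off } I,\qquad \rho=1-\sigma .$$

We use the following known facts, rescaled from [7] and [6, §2.2, Proposition 2.4 and its proof]. First, $\int_0^n\rho=d$. Second, there is a constant $\ell$ such that
$$W(x)=\int_0^n\log|x-t|\,\rho(t)\,dt-\ell$$
satisfies
$$W=0\text{ on }I,\qquad W(0)=nH(\alpha),\qquad W'=-2\operatorname{artanh}\sqrt{1-4b/d^2}\ \text{ on }(0,x_-).$$

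Thus $W$ is nonnegative on $[0,n]$, symmetric about $n/2$, and nonincreasing on $[0,n/2]$. Off $I$ we have $1-4b/d^2\ge4r\delta/\lambda$. Integration gives
$$W\ge\tau(\delta/\Lambda)^{3/2}\ \text{ on }[0,n]\setminus I,\qquad W\ge c\lambda^{3/4}\ \text{ on }[0,\lambda/8].\tag{1}$$
For bounded $x>0$ we have $W'(x)=-\log(\lambda/x)+o(1)$, so
$$W(x)=nH(\alpha)-x\log\lambda+x\log x-x+o(1).\tag{2}$$

Define
$$\omega(x)=\prod_{y\in E}(x-y),\qquad g(x)=\int\log|x-t|\,\sigma(t)\,dt,\qquad \gamma(x)=\frac{\Gamma(x+\frac12)}{\sqrt{2\pi}\,x^xe^{-x}}.$$
We have $\gamma\asymp1$ on $[0,\infty)$, and $\gamma(x)=1+O(1/x)$ as $x\to\infty$. The identity $|\omega(x)|=|\Gamma(n+\frac12-x)/\Gamma(\frac12-x)|$ and the reflection formula give, for $0\le x\le n$,
$$|\omega(x)|=2|\cos\pi x|\,\gamma(x)\gamma(n-x)\exp\int_0^n\log|x-t|\,dt.\tag{3}$$
The last integral equals $g(x)+W(x)+\ell$. Hence
$$|\omega'(y)|=2\pi\gamma(y)\gamma(n-y)\,e^{g(y)+W(y)+\ell}\qquad(y\in E).\tag{4}$$

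Uniformly for bounded real $x$,
$$\tfrac12|\omega(x)|e^{-g(x)-\ell}=(1+o(1))\Psi_{n,d}(x).\tag{5}$$
For $x\ge0$ this follows from (2) and (3). It extends to $x<0$ because $\log\Gamma(n+\frac12-x)-g(x)$ has second derivative $O(1/\lambda)$ on bounded sets, so it is affine there up to $o(1)$.

### A coordinate on $I$

For $x>0$ put
$$\xi(x)=\frac1r\Big(\frac{\lambda}{2x}-1\Big),\qquad\text{so that}\qquad |\xi'(x)|=\frac\lambda{2rx^2}.$$
The equation $\xi(x)=\cos\psi(x)$ defines an increasing bijection $\psi:I\to[0,\pi]$. Substitution gives
$$\frac{d^2}{4b}=\frac{(1+r\cos\psi)^2}{|1+re^{i\psi}|^2},\qquad\text{hence}\qquad \frac{\pi\sigma}2=\beta(r,\psi):=\arg(1+re^{i\psi}).$$
The function $\beta/r$ is smooth and positive on $[0,1]\times(0,\pi)$, with value $\sin\psi$ at $r=0$. Also $\beta\le\psi/2$. We write $\overline f=\frac1\pi\int_0^\pi f\,d\psi$.

For compact $J\subset(0,\pi)$ let $I_J=\psi^{-1}(J)$. We write $f=O_*(M)$ if $f^{(j)}=O(M\Lambda^{-j})$ for each $j\ge0$ on the sets $I_J$ under consideration. Each $I_J$ lies in an interval of length $O(\Lambda)$. On $I_J$, the formulas above give
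$$x\asymp\lambda,\quad\delta\asymp\Lambda,\quad\psi'\asymp\Lambda^{-1},\quad\sigma\asymp r,\quad\rho\asymp1,\quad b\asymp d^2,$$
$$\psi=O_*(1),\qquad\sigma=O_*(r),\qquad b=O_*(d^2).$$

### Perturbations

For a fixed real $h\in C_c^\infty(0,\pi)$ put
$$\nu(x)=h(\psi(x))\psi'(x),\qquad\kappa=\int_0^\pi h,\qquad V(\xi)=\int_0^\pi\log|\xi-\cos\psi|\,h(\psi)\,d\psi .$$
Then $\nu=O_*(1/\Lambda)=O_*(r/\tau)$, and $V$ is a fixed smooth function on $\mathbb R$. Since $|1-x/t|=(2rx/\lambda)|\xi(x)-\xi(t)|$,
$$\int\log|1-x/t|\,\nu(t)\,dt=\kappa\log\frac{2rx}\lambda+V(\xi(x))\qquad(x>0).\tag{6}$$
The left side is $O(1/\lambda)$ for bounded real $x$.

**Lemma 4.** *Let $f\in C[0,\pi]$ be real, with $\overline f=-\kappa\log2$. Then $h$ can be chosen with integral $\kappa$ so that $V(\cos\psi)$ is uniformly as close to $f(\psi)$ as we wish.*

*Proof.* The map $h\mapsto V(\cos\cdot)$ is bounded from $L^2(0,\pi)$ to $C[0,\pi]$. It sends $1/\pi$ to $-\log2$ and $\cos k\psi$ to $-(\pi/k)\cos k\psi$. Approximate $f$ by a cosine polynomial with the same mean. Then approximate its preimage in $L^2$ by a function in $C_c^\infty(0,\pi)$ with the same integral. ∎

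## 3. The local extremal problem

The product $a(\rho)$ converges uniformly on $(0,1]$. It is increasing, continuous at irrational points, and left-continuous. Wallis' formula gives $a(1)=4/\pi$.

For $r>0$, the number $1-2\beta(r,\psi)/\pi$ is irrational for all but countably many $\psi$. Bounded convergence therefore shows that $\mathcal A$ is continuous; at $r=0$ we use left-continuity of $a$. Since $\beta$ increases with $r$, the function $\mathcal A$ increases with $\alpha$. Clearly $\mathcal A(1)=4/\pi$. With $c_m=-\log(1-(2m+1)^{-2})$,
$$\log\mathcal A(0)=\int_0^1\log a(\rho)\,d\rho=\sum_{m\ge1}c_m\sum_{k=1}^m\Big(\frac km-\frac k{m+1}\Big)=\frac12\sum_{m\ge1}c_m=\frac12\log\frac4\pi .$$

Let $\rho\in(0,1)$ be an irrational number. Call an odd integer $k$ *low* if $\operatorname{dist}(k\rho,2\mathbb Z)<\rho$, and *high* if $\operatorname{dist}(k\rho,2\mathbb Z)>\rho$. Every odd $k\ne\pm1$ is one or the other.

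**Lemma 5.** *For each $\varepsilon>0$ there are real trigonometric polynomials*
$$F=A\cos\theta+\sum_{k\text{ low}}F_ke^{ik\theta},\qquad G=2\cos\theta+\sum_{k\text{ high}}G_ke^{ik\theta}$$
*with $|F|\le1$, $A\ge a(\rho)-\varepsilon$, and $\frac1{2\pi}\int_0^{2\pi}|G|\le a(\rho)+\varepsilon$.*

*Proof.* We first treat a reduced fraction $p/q$, $2\le p<q$. Choose $s$ with $sp\equiv1\pmod q$, and put
$$t=e^{\pi i/q},\qquad\zeta=t^{2s},\qquad z_j=\zeta^j,\qquad\Omega(z)=\prod_{j=0}^{p-1}(z-z_j).$$

*Frequencies.* Each odd $k$ is congruent modulo $2q$ to $2sl-1$ for a unique $l\in\{0,\dots,q-1\}$. Then $t^{jk}=t^{-j}z_j^l$ and $kp/q\equiv(2l-p)/q\pmod2$. So $\operatorname{dist}(kp/q,2\mathbb Z)$ is less than $p/q$ exactly when $0<l<p$, and greater than $p/q$ exactly when $l>p$. The values $l=0,p$ correspond to $k\equiv-1,1$.

*Phases.* For $0\le j<q$ we have $z_j^p=e^{2\pi ij/q}$. Hence $z_j=e^{i\phi_j}$, where
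$$\phi_j=\frac{2\pi}p\Big(k_j+\frac jq\Big),\qquad k_j\in\{0,\dots,p-1\}.$$
Since $z_j^q=1$, $p$ divides $qk_j+j$. Thus $k_0,\dots,k_{p-1}$ is a permutation of $0,\dots,p-1$. The number of indices $m<p$ with $\phi_m<\phi_j$ is therefore $k_j$ if $j<p$, and $k_j+1$ if $j\ge p$.

Now use
$$z_j-z_m=2ie^{i(\phi_j+\phi_m)/2}\sin\frac{\phi_j-\phi_m}2,\qquad e^{ip\phi_j/2}=(-1)^{k_j}t^j.$$
We obtain unimodular constants $v,v'$, independent of $j$, such that
$$\Omega(z_j)=v\,t^j|\Omega(z_j)|\quad(0\le j<q),\qquad z_j\Omega'(z_j)=v't^j|\Omega'(z_j)|\quad(0\le j<p).\tag{7}$$

*A bounded sequence.* Let $P(z)=\sum_{l=0}^pP_lz^l$ satisfy $P(z_j)=t^j$ for $0\le j\le p$. Put $f_j=t^{-j}P(z_j)$ for $j\in\mathbb Z$. Then $f_0=\dots=f_p=1$ and $f_{j+q}=-f_j$.

The polynomial $P(\zeta z)-tP(z)$ vanishes at $z_0,\dots,z_{p-1}$, so it is a constant multiple of $\Omega$. By (7), the increments $f_{j+1}-f_j$, $0\le j<q$, are nonnegative multiples of a single complex number. Their sum is $-2$. Hence every $f_j$ is real and lies in $[-1,1]$.

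*Dual weights.* Put $w_j=1/|\Omega'(z_j)|$ for $0\le j<p$. By (7),
$$\sum_{j<p}w_jt^{-j}z_j^l=v'\sum_{j<p}\frac{z_j^{l-1}}{\Omega'(z_j)}.\tag{8}$$
By the residue theorem, this vanishes for $0<l<p$ and has modulus $1$ for $l=0,p$. In particular,
$$a_{p,q}:=\sum_{j<p} w_j=\sum_{j<p} w_jf_j\le|P_0|+|P_p|.\tag{9}$$

*Evaluation of $a_{p,q}$.* The polynomial $\sum_{j<p}z^j/\Omega'(z_j)$ vanishes at $z=1,\zeta,\dots,\zeta^{p-2}$ and equals $1$ at $z=\zeta^{p-1}$. By (7), its modulus at $z=t/\zeta$ is $a_{p,q}$.

Put $m_k=\lfloor kq/p\rfloor$. The formula for $\phi_j$ shows that $z_1,\dots,z_{p-1}$ are the points $e^{2\pi i(m_k+1)/q}$, $1\le k<p$, in some order. Therefore
$$a_{p,q}=\prod_{l=1}^{p-1}\frac{|t-\zeta^l|}{|1-\zeta^l|}=\prod_{k=1}^{p-1}\frac{\sin(\pi(m_k+\frac12)/q)}{\sin(\pi(m_k+1)/q)}.$$
Since $m_{p-k}=q-1-m_k$, pairing $k$ with $p-k$ gives
$$a_{p,q}^2=\prod_{k=1}^{p-1}\Big(1+\frac{\sin^2(\pi/2q)}{\sin(\pi m_k/q)\,\sin(\pi(m_k+1)/q)}\Big).$$
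The factors are symmetric under $k\mapsto p-k$, and they are $1+O(k^{-2})$ for $k\le p/2$. Hence $a_{p,q}\to a(\rho)$ as $p/q\to\rho$.

*Passage to the limit.* On $\mathbb R/2\pi\mathbb Z$, take subsequential weak-* limits, as $p/q\to\rho$, of
$$\frac1{2q}\sum_{j=0}^{2q-1}f_j\delta_{\pi j/q}\qquad\text{and}\qquad\frac12\sum_{j<p}w_j\big(\delta_{\pi j/q}-\delta_{\pi+\pi j/q}\big).$$
Both limits are real and have only odd frequencies.

The first limit has a density bounded by $1$ with respect to $d\theta/2\pi$, and it has no high frequencies. By (9), its first harmonic has amplitude at least $a(\rho)$.

The second limit has total variation at most $a(\rho)$. By (8), it has no low frequencies, and its integrals against $e^{\pm i\theta}$ have modulus $1$.

Take Fejér means of high order, translate each in $\theta$, and rescale the second by a factor close to $1$. This gives $F$ and $G$. ∎

We now let $\rho$ vary with $\psi$. For odd $k$ put
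$$\Delta_k(r,\psi)=\frac{\sin^2k\beta-\sin^2\beta}{r^2}.$$
This is smooth on $[0,1]\times(0,\pi)$, with $\Delta_k(0,\psi)=(k^2-1)\sin^2\psi$. For $r>0$ and irrational $\rho=1-2\beta/\pi$, it is positive for low $k$ and negative for high $k$.

**Lemma 6.** *For each $\varepsilon>0$ there are real functions*
$$F(\psi,\theta)=A_-(\psi)\cos\theta+\sum_kF_k(\psi)e^{ik\theta},\qquad G(\psi,\theta)=2\cos\theta+\sum_kG_k(\psi)e^{ik\theta},$$
*with finite sums over odd $k\neq\pm1$ and $F_k,G_k\in C_c^\infty(0,\pi)$, such that:*

1. *$\Delta_k(r_0,\cdot)>0$ on $\operatorname{supp}F_k$, and $\Delta_k(r_0,\cdot)<0$ on $\operatorname{supp}G_k$.*
2. *$|F|\le1$, the function $A_-$ is positive and continuous on $[0,\pi]$, and $\overline{\log A_-}\ge\log\mathcal A_0-\varepsilon$.*
3. *The function $A_+(\psi)=\frac1{2\pi}\int_0^{2\pi}|G(\psi,\theta)|\,d\theta$ satisfies $A_+\ge1$ and $\overline{\log A_+}\le\log\mathcal A_0+\varepsilon$.*

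*Proof.* Write $a_0(\psi)=a(1-2\beta(r_0,\psi)/\pi)$, and let $\varepsilon'>0$ be small.

If $r_0>0$, Lemma 5 gives a pair $F,G$ with tolerance $\varepsilon'$ at almost every $\psi$. These $\psi$ are points of continuity of $a_0$. If $r_0=0$, then $a_0=4/\pi$, and at every $\psi$ we use a Fejér mean of $\operatorname{sign}\cos\theta$ together with $G=2\cos\theta$.

In both cases the finitely many sign conditions persist in a neighbourhood of $\psi$. So do the bounds in terms of $a_0$, with tolerance $2\varepsilon'$. Cover a compact set of measure at least $\pi-\varepsilon'$ by finitely many such neighbourhoods. Choose subordinate smooth functions $\chi_i\ge0$ with $\sum\chi_i\le1$, and with equality on that compact set.

Form the convex combinations with weights $\chi_i$, giving the remaining weight to the pair $(\cos\theta,2\cos\theta)$. We have $A_+\ge1$ because $G\cos\theta$ has mean $1$ in $\theta$. Both $\log A_\pm$ are bounded by an absolute constant, so the integral estimates hold for small $\varepsilon'$. ∎

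## 4. Polynomials with a prescribed density of zeros

Let $\eta$ be a continuous density on a compact interval, positive in the interior, with integer mass $M$. Put $u(x)=\int_{-\infty}^x\eta$, and let $y(u)$ be the inverse function on $[0,M]$. Define
$$I_i=y([i-1,i]),\qquad y_i=y(i-\tfrac12),$$
$$T_\eta(x)=\prod_{i=1}^M(x-y_i),\qquad g_\eta(x)=\int\log|x-t|\,\eta(t)\,dt .$$
Let $k(x)$ be the index of a cell $I_i$ nearest to $x$.

**Lemma 7.** *Let $\nu$ be a perturbation as in §2, with integer $\kappa$. The following statements hold uniformly in $x$.*

*(a) Let $\eta=\rho+\nu$ on $[0,n]$. For $x\in I$,*
$$T_\eta(x)=(-1)^M(2+o(1))\,e^{g_\eta(x)}\cos\pi u(x).\tag{10}$$
*For bounded $x$,*
$$|T_\eta(x)|=(1+o(1))\,|\omega(x)|\exp\Big(-g(x)+\int\log|x-t|\,\nu(t)\,dt\Big).$$

*(b) Let $\eta=\sigma+\nu$ on $I$. Then (10) holds on each $I_J$. For bounded $x$ we have $|T_\eta(x)|\sim e^{g_\eta(x)}$. On all of $\mathbb R$ we have $|T_\eta|\le Ce^{g_\eta}$.*

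*(c) For $x\in[0,n]$ and $k=k(x)$, the polynomial $R_x(z)=T_\sigma(z)/(z-y_k)$ satisfies*
$$|R_x(x)|\ge c\lambda^{-3}e^{g(x)},\qquad|R_x(z)|\le\frac{Ce^{g(z)}}{1+|z-y_k|}\quad(z\in\mathbb R).$$

*Proof.* Put $f(u)=\log|y(u)-x|$. Then
$$\log|T_\eta(x)|-g_\eta(x)=\sum_ie_i(x),\qquad e_i=f(i-\tfrac12)-\int_{i-1}^if .$$
If $x\notin I_i$, the midpoint rule gives, with $t=y(u)$,
$$|e_i|\le\frac12\int_{i-1}^i\operatorname{dist}(u,\mathbb Z)^2|f''(u)|\,du,\qquad|f''(u)|\le\frac1{\eta(t)^2|t-x|^2}+\frac{|\eta'(t)|}{\eta(t)^3|t-x|}.\tag{11}$$

Fix a large integer $L$. Suppose that the cells with $|i-k(x)|\le L$ all exist and that $\eta(t)/\eta(x)\to1$ on them. On these cells,
$$f(u)=\log|u-u(x)|-\log\eta(x)+o(1).$$
Applying (3) with $2L+1$ in place of $n$ gives
$$\exp\sum_{|i-k(x)|\le L}e_i=2|\cos\pi u(x)|\,\big(1+O(1/L)+o(1)\big).\tag{12}$$
To prove (10), it thus suffices to check this hypothesis and to show that the remaining cells contribute $O(1/L)+o(1)$. The sign in (10) follows by counting zeros.

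On $I$ put
$$v=\tan(\pi\sigma/2)=\frac2d\sqrt{(x-x_-)(x_+-x)}.$$
Then $v\asymp\sqrt{r\delta/\lambda}$ and $|v'|\le Cv/\delta$.

**Proof of (a).** On $I$ we have $1/\rho=\pi/(2\operatorname{arccot}v)$, which is a Lipschitz function of $v\ge0$. Hence $|(1/\rho)'|\le C(\lambda\delta)^{-1/2}$. The same bound holds for $1/\eta$, because $\nu=O_*(1/\Lambda)$ and $\Lambda^{-2}\le1/\lambda$. So the variation of $1/\eta$ on any interval of length $s$ is at most $C\sqrt{s/\lambda}$. Also $\eta\le2$.

This verifies the hypothesis of (12) for $x\in I$, since there $u(x)$ and $M-u(x)$ are at least $\lambda/4$. By (11) and a dyadic decomposition, the cells at distance at least $s$ from $x$ contribute at most
$$\int_{|t-x|\ge s}\Big(\frac1{\eta(t)|t-x|^2}+\frac{|(1/\eta)'(t)|}{|t-x|}\Big)dt\le\frac C{\eta(x)s}+\frac C{\sqrt{\lambda s}}.$$
Taking $s=L/(2\eta(x))$ proves (10).

For bounded $x$, compare $\eta$ with the unit density on $[0,n]$, whose polynomial is $\omega$. The first $\lfloor x_-\rfloor$ cells of the two densities coincide. For each density, the remaining cells contribute $O(1/\lambda)$, by the same estimate with $s=\lambda/8$ and $\eta(x)$ replaced by $1$. This proves (a).

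**Proof of (b).** The bounds for $v$ and $\nu$ give
$$\eta\asymp\min\big(1,\sqrt{r\delta/\lambda}\big),\qquad|\eta'|\le C\eta/\delta,\qquad\eta\le2 .$$
Since every cell has mass $1$, it follows that
$$\tfrac12\le|I_i|\le C(\lambda/r)^{1/3}=C\Lambda\tau^{-2/3}.\tag{13}$$
The density $\eta$ is comparable to a nonnegative concave function. The maximum of such a function on an interval is at most twice its mean. So $\eta\le C/|I_i|$ on $I_i$. Consequently, for all real $x$ and all $i$,
$$e_i(x)=\log\frac{|x-y_i|}{|x-y_i|+|I_i|}+O(1).\tag{14}$$

Put $U=\min(u,M-u)$, so that $U(t)\le C\delta(t)\eta(t)$. Separating the cases $|t-x|\le\delta(t)/2$ and $|t-x|>\delta(t)/2$, we find
$$\eta(t)|t-x|\ge c\min\big(|u(t)-u(x)|,\,U(t)\big).$$
Thus $|f''(u)|\le C(|u-u(x)|^{-2}+U^{-2})$. Since $\operatorname{dist}(u,\mathbb Z)\le U$, (11) yields
$$|e_i(x)|\le\frac C{|i-k(x)|^2}+\frac C{\min(i,M+1-i)^2}\qquad\text{if }|i-k(x)|\ge2.\tag{15}$$
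By (14) and (15), the sum of the $e_i$ over any set of indices is bounded above by a constant. In particular $|T_\eta|\le Ce^{g_\eta}$.

Suppose that $x$ is bounded or lies in $I_J$. The first and last $L$ cells have length $o(\Lambda)$ by (13), and they lie at distance at least $c\Lambda$ from $x$. They therefore contribute $o(1)$. By (15), the other cells with $|i-k(x)|>L$ contribute $O(1/L)$.

For bounded $x$ we have $k(x)=1$, and this gives $\sum e_i\to0$. For $x\in I_J$, the hypothesis of (12) holds because $\eta\asymp r$ and $\eta'/\eta=O(1/\Lambda)$ near $x$, while $L/r=o(\Lambda)$. This proves (b).

**Proof of (c).** The upper bound follows from $\sum_{i\ne k}e_i(z)\le C$, together with (14) for $i=k$ and (13).

For the lower bound, (15) leaves only the indices $k-1,k,k+1$ to consider. We have $|x-y_k|+|I_k|\le C\lambda$ and $|x-y_{k\pm1}|\ge\frac14$. After division by $|x-y_k|$, (13) and (14) show that each of these indices contributes a factor of at least $c/\lambda$. ∎

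## 5. Oscillating sequences on the grid

Put $\iota(y)=(-1)^{y-1/2}$ for $y\in E$, and put $\vartheta(x)=\pi\int_0^x\sigma$. An *amplitude on $J$* is a smooth function $\chi$, which may depend on $n,d$, such that $\operatorname{supp}\chi\subset I_J$ and $\chi=O_*(1)$.

**Lemma 8.** *Fix an odd $k$ and a nonempty compact $J\subset(0,\pi)$. Let $\chi$ be an amplitude on $J$, and let $s=\iota\chi e^{ik\vartheta}$ on $E$.*

*(a) Suppose $\Delta_k(r_0,\cdot)>0$ on $J$. Then there are $c_0\in(0,\frac12]$ and polynomials $P$ of degree at most $d'=\lfloor d\sqrt{1-c_0r^2}\rfloor$ such that $\|s-P\|_E\to0$.*

*(b) Suppose $\Delta_k(r_0,\cdot)<0$ on $J$. Then $\sum_{y\in E}s(y)p(y)\to0$, uniformly for $\deg p\le d$ and $\|p\|_E\le1$.*

*Proof.* Consider the classical difference operator
$$(Df)(x)=\sum_\pm b(x\pm\tfrac12)\big(f(x)-f(x\pm1)\big).$$
Since $b(0)=b(n)=0$, it is self-adjoint on $\ell^2(E)$. It sends $x^l$ to $l(l+1)x^l$ plus terms of lower degree. So the orthonormal polynomials $\varphi_0,\dots,\varphi_{n-1}$ on $E$ satisfy $D\varphi_l=l(l+1)\varphi_l$. Let $\Pi_m$ be the orthogonal projection onto polynomials of degree at most $m$.

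Near $I_J$, Taylor's formula gives
$$b(x\pm\tfrac12)=b(x)+O_*(d^2/\lambda),\qquad\vartheta(x\pm1)-\vartheta(x)=\pm2\beta+O_*(1/\lambda),$$
$$\chi(x\pm1)=\chi(x)\pm\chi'(x)+O_*(\Lambda^{-2}).$$
In $Ds$, the two terms containing $\chi'$ combine to give $2ib\sin(2k\beta)\chi'=O_*(d^2/\lambda)$. Since $\Lambda^{-2}\le1/\lambda=r^2/\tau$, we obtain
$$D(\iota e^{ik\vartheta}\chi)=\iota e^{ik\vartheta}\big(4b\cos^2(k\beta)\,\chi+O_*(d^2r^2/\tau)\big).\tag{16}$$

Because $4b\cos^2\beta=d^2$, we have
$$m_l:=l(l+1)-4b\cos^2k\beta=l(l+1)-d^2+4br^2\Delta_k .$$
Let $\mathcal L$ be the set of $l\in\{0,\dots,n-1\}$ with $l>d'$ in case (a), and with $l(l+1)\le d^2(1+c_0r^2)$ in case (b). For small $c_0$, we have $|m_l|\ge cd^2r^2$ on $I_{J'}$ for all $l\in\mathcal L$, where $J'$ is a small compact neighbourhood of $J$. The derivatives of $m_l$ do not depend on $l$. Hence $1/m_l=O_*(d^{-2}r^{-2})$ there, uniformly in $l\in\mathcal L$.

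Apply (16) to the amplitude $d^2r^2\chi/m_l$ and pair with $\varphi_l$. This gives
$$\langle s,\varphi_l\rangle=\langle\iota e^{ik\vartheta}\chi_l,\varphi_l\rangle,\qquad\chi_l=O_*(1/\tau),$$
where the support has grown by at most $1$. Repeating the step replaces $\chi_l$ by a function that is $O(\tau^{-2})$.

Let $S$ be the set of grid points within distance $2$ of $I_J$, so that $|S|=O(\Lambda)$. The matrix $(\varphi_l(y))$ is orthogonal. The Cauchy–Schwarz inequality therefore gives
$$\sum_{l\in\mathcal L}|\langle s,\varphi_l\rangle|^2\le C\Lambda\tau^{-4}\sum_{l\in\mathcal L}\sum_{y\in S}\varphi_l(y)^2\le C\Lambda\tau^{-4}\min(\Lambda,|\mathcal L|).\tag{17}$$

**Proof of (a).** If $r\ge\frac12$, then $\Lambda\le2\tau$. If $r<\frac12$, then $|\mathcal L|\le2nr^2+1\le C\tau$. So $v=s-\Pi_{d'}s$ satisfies $\|v\|_2^2\le C\Lambda\tau^{-3}$.

Extend $v$ by zero to $\mathbb Z+\frac12$. Since $b\le n^2/4$ and $(d'+1)^2\ge n^2(1-2r^2)$,
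$$\|v(\cdot+1)-v\|_2^2\ge\frac4{n^2}\langle Dv,v\rangle\ge4(1-2r^2)\|v\|_2^2 .$$
The parallelogram law gives $\|v(\cdot+1)+v\|_2^2\le8r^2\|v\|_2^2$. Telescoping $|v|^2$, we conclude that
$$\|v\|_E^2\le\|v(\cdot+1)+v\|_2\,\|v(\cdot+1)-v\|_2\le6r\|v\|_2^2\le C\tau^{-2}.$$

**Proof of (b).** The hypothesis forces $r_0>0$, so $\tau\asymp\Lambda\asymp\lambda$. We localize $p$ with a Fejér kernel. For small fixed $\epsilon>0$, put $m=\lceil\epsilon/\alpha\rceil$ and
$$q(n\sin^2\phi)=\Big(\frac{\sin m\phi}{m\sin\phi}\Big)^2 .$$
Then $q$ is a polynomial of degree $m-1\le d/\lambda$, and $q(0)=1$. Its zeros are positive, and their reciprocals sum to $(m^2-1)/(3n)\le\epsilon^2/\lambda$.

Choose $C_1$ with $I_J\subset[0,C_1\lambda]$. For small $\epsilon$, we have $|q-1|\le\frac12$ on the complex disc of radius $2C_1\lambda$ about $0$. By Cauchy's estimates, $\chi/q$ is an amplitude on $J$.

On $(0,n]$ we have $0\le q(x)\le\min(1,\lambda/(\epsilon^2x))$, so $\|qp\|_2^2\le C\lambda$. For large $\tau$, all $l\le d+m-1$ belong to $\mathcal L$. Applying (17) to $s/q$ gives
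$$\Big|\sum_Esp\Big|\le\|\Pi_{d+m-1}(s/q)\|_2\,\|qp\|_2\le C\lambda^{-1/2}.\qquad∎$$

**Lemma 9.** *Let $Q(\psi,\theta)$ be continuous, $2\pi$-periodic in $\theta$, and compactly supported in $\psi\in(0,\pi)$. Then*
$$\sum_{y\in E\cap I}|\xi'(y)|\,Q(\psi(y),\vartheta(y))\to\frac1{2\pi}\int_0^\pi\!\!\int_0^{2\pi}Q(\psi,\theta)\sin\psi\,d\theta\,d\psi .$$

*Proof.* By uniform approximation, it suffices to take $Q=\chi(\psi)e^{ik\theta}$ with $\chi\in C_c^\infty(0,\pi)$. For $k=0$ the sum is a Riemann sum.

Let $k\ne0$. If $r_0>0$, the support of $\chi$ contains only finitely many points where $k\beta(r_0,\psi)\in\pi\mathbb Z$. By the case $k=0$, we may cut them out smoothly at arbitrarily small cost. After doing so, and also when $r_0=0$, we have
$$\big(e^{ik(\vartheta(x+1)-\vartheta(x))}-1\big)^{-1}=O_*(1/r)$$
on the support. Since $|\xi'|=O_*(1/\Lambda)$, summation by parts bounds the sum by $C/(r\Lambda)=C/\tau$. ∎

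## 6. The upper bound in Theorem 3

We show that for fixed $X$ and $N$, uniformly for $x\in[-X,X]\setminus E$,
$$K_{n,d}(x)\le(\mathcal A_0+o(1))\Psi_{n,d}(x)+O(e^{nH(\alpha)}\lambda^{-N}).\tag{18}$$
If $\operatorname{dist}(x,E)\ge1/\lambda$, then $\Psi_{n,d}(x)\ge ce^{nH(\alpha)}\lambda^{-X-1}$. So (18) gives the upper bound in Theorem 3.

Fix $\varepsilon>0$, and take $G$ and $A_+$ from Lemma 6. Apply Lemma 4 with $\kappa=-1$ and
$$f=\text{const}-\log\big(A_+(\psi)(\sin\psi+\varepsilon')\big),$$
where the constant is fixed by $\overline f=\log2$. Since $\overline{\log\sin\psi}=-\log2$, for small $\varepsilon'$ we obtain $h$ such that
$$\frac1\pi\int_0^\pi A_+(\psi)\,e^{V(\cos\psi)}\sin\psi\,d\psi\le e^{2\varepsilon}\mathcal A_0 .\tag{19}$$

The polynomial
$$R=\exp\Big(-\int\log t\;\nu(t)\,dt\Big)\,T_{\sigma+\nu}$$
has degree $n-d-1$. Let $\deg p\le d$ and $\|p\|_E\le1$. Lagrange interpolation of $pR$ gives
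$$p(x)=\frac{\omega(x)}{R(x)}\sum_{y\in E}\frac{p(y)R(y)}{\omega'(y)(x-y)}.\tag{20}$$
Put $w(y)=2e^\ell R(y)/\omega'(y)$. By Lemma 7(b) and (5),
$$|p(x)|=(1+o(1))\Psi_{n,d}(x)\Big|\sum_{y\in E}\frac{p(y)w(y)}{y-x}\Big|.\tag{21}$$
Since $\kappa=-1$, the function $V$ is bounded above on $\mathbb R$. So (4), (6) and Lemma 7(b) give
$$|w(y)|/y\le Ce^{-W(y)}|\xi'(y)|\qquad(y\in E).\tag{22}$$

We split the sum in (21) into four parts.

**Points $y\le\lambda/8$.** We have $\Psi_{n,d}(x)/|y-x|\le C\lambda^Xe^{nH(\alpha)}$ and $|\xi'(y)|\le2\lambda^{3/2}$. By (1) and (22), these points contribute $O(e^{nH(\alpha)}\lambda^{-N})$ to $|p(x)|$.

For all remaining points, $y-x=y(1+o(1))$ and $|\xi'(y)|\le32/\Lambda$.

**Points $y>\lambda/8$ outside $I$.** By (1) and (22), their contribution to the sum is at most
$$\frac C\Lambda\sum_{j\ge0}e^{-\tau(j/\Lambda)^{3/2}}=O(\Lambda^{-1}+\tau^{-2/3})=o(1).$$

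**The ends of $I$.** Choose $\chi_0\in C_c^\infty(0,\pi)$ with $0\le\chi_0\le1$, equal to $1$ on $[\varepsilon_1,\pi-\varepsilon_1]$ and on the supports of all $G_k$. The function $|\xi'|$ is monotone, and it is $O(1/\Lambda)$ on $I$. By (22) and comparison with an integral, the part of the sum weighted by $1-\chi_0(\psi(y))$ is at most $C\varepsilon_1^2+o(1)$. Choose $\varepsilon_1$ so that $C\varepsilon_1^2\le\varepsilon$.

**The main part.** Put $\theta=\vartheta+\pi\int_0^\psi h$. On the support of $\chi_0(\psi)$, formulas (4), (6) and (10) give, with a sign independent of $y$,
$$\frac{w(y)}{y-x}=\pm\frac{\iota(y)}\pi|\xi'(y)|\,e^{V(\xi(y))}\big(2\cos\theta(y)+o(1)\big).$$
Apply Lemma 8(b) to the amplitudes
$$\Lambda|\xi'|\,e^{V(\xi)}G_k(\psi)\exp\Big(ik\pi\int_0^\psi h\Big).$$
It shows that replacing $2\cos\theta$ by $G(\psi,\theta)$ changes the sum against $p$ by $o(1)$. Hence the main part has modulus at most
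$$\frac1\pi\sum_{y\in E\cap I}\chi_0(\psi)\,|\xi'|\,e^{V(\xi)}\,|G(\psi,\theta)|+o(1).$$
By Lemma 9 and (19), this is at most $e^{2\varepsilon}\mathcal A_0+o(1)$.

Since $\varepsilon$ is arbitrary, (18) follows.

## 7. The lower bound in Theorem 3

Fix $\varepsilon\in(0,1)$, and take $F$ and $A_-$ from Lemma 6. Put
$$A_*=\exp\overline{\log A_-}\ \ge\ e^{-\varepsilon}\mathcal A_0.$$
By Lemma 4, there is $h$ with $\kappa=0$ and
$$|V(\cos\psi)-\log(A_-(\psi)/A_*)|\le\varepsilon\qquad(0\le\psi\le\pi).$$
The polynomial
$$P_0=(-1)^d\,\frac{A_*}2\exp\Big(-\ell-\int\log t\;\nu(t)\,dt\Big)\,T_{\rho+\nu}$$
has degree $d$. By Lemma 7(a) and (5), for bounded $x$,
$$|P_0(x)|=(A_*+o(1))\Psi_{n,d}(x).\tag{23}$$

For the density $\rho+\nu$, we have $u(x)=x$ on $[0,x_-]$ and $u(x)=x-(n-d)$ on $[x_+,n]$. So $P_0$ vanishes on $E\setminus I$.

On $E\cap I$ we have $\cos\pi u=\iota\cos\theta$, where now
$$\theta=\vartheta-\pi\int_0^\psi h-\frac\pi2 .$$
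By (6) and (10), uniformly on $E\cap I$,
$$P_0=\iota A_-(\psi)\cos\theta+O(\varepsilon)+o(1).$$
The constant in $O(\varepsilon)$ is absolute, because $|F|\le1$ implies $A_-\le2$.

For each of the finitely many nonzero $F_k$, Lemma 8(a) gives a polynomial $P_k$ of degree at most $d'=\lfloor d\sqrt{1-c_0r^2}\rfloor$ such that
$$P_k=\iota F_k(\psi)e^{ik\theta}+o(1)\quad\text{on }E.$$
Here the main term is read as $0$ off $I$, and we take the smallest of the constants $c_0$.

Let $P=P_0+\sum_kP_k$. On $E\cap I$ it equals $\iota F(\psi,\theta)+O(\varepsilon)+o(1)$, and on $E\setminus I$ it is $o(1)$. Therefore
$$\|P\|_E\le1+O(\varepsilon)+o(1).\tag{24}$$

It remains to show that the corrections $P_k$ are negligible at $x$. Since $H'(\alpha)=\operatorname{artanh}\alpha\ge\alpha$,
$$nH(d/n)-nH(d'/n)\ge\frac{d^2-d'^2}{2n}\ge\frac{c_0\tau}2 .$$
Also $d'^2/n\asymp\lambda$ and $n-d'\to\infty$, so (18) applies to the pairs $(n,d')$. Since $\|P_k\|_E=O(1)$, for $x$ as in Theorem 3 we get
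$$|P_k(x)|\le CK_{n,d'}(x)\le Ce^{-c_0\tau/2}\Psi_{n,d}(x).$$
Combining this with (23) and (24) gives
$$K_{n,d}(x)\ge\frac{e^{-\varepsilon}\mathcal A_0+o(1)}{1+O(\varepsilon)}\,\Psi_{n,d}(x).$$
Letting $\varepsilon\to0$ completes the proof of Theorem 3. ∎

## 8. Proofs of Theorem 1 and Corollary 2

By symmetry, $B(n,d)=\max_{1/2\le x\le n/2}K_{n,d}(x)$. Also, $1/|\Gamma(-t)|=t+O(t^2)$ for bounded $t\ge0$. So for fixed $X>\frac12$,
$$\max_{1/2\le x\le X}\frac{\lambda^{-x}}{|\Gamma(\frac12-x)|}\sim\frac1{e\sqrt\lambda\,\log\lambda}\qquad(\lambda\to\infty),\tag{25}$$
and the maximum is attained asymptotically at $x=\frac12+1/\log\lambda$.

### Proof of Theorem 1(a)

By (18), Theorem 3 and (25), the maximum of $K_{n,d}$ over $[\frac12,4]$ has the asserted asymptotics.

For $4\le x\le n/2$ with $x\notin E$, use (20) with the polynomial $R_x$ of Lemma 7(c), which has degree $n-d-1$. By (3), (4) and $W\ge0$,
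$$K_{n,d}(x)\le C\lambda^3e^{W(x)}\sum_{y\in E}\frac{|\cos\pi x|}{|x-y|\,(1+|y-y_k|)}\le C\lambda^3e^{W(x)}.$$
The last step is the Cauchy–Schwarz inequality. Since $W(x)\le W(4)$, formula (2) bounds this by $Ce^{nH(\alpha)}/\lambda$. That is negligible compared with $e^{nH(\alpha)}/(\sqrt\lambda\log\lambda)$. ∎

### Proof of Theorem 1(b)

Let $x\notin E$. By duality, $K_{n,d}(x)$ is the least $\ell^1$ norm of a vector on $E$ that represents the functional $p\mapsto p(x)$ on polynomials of degree at most $d$.

The vectors annihilating these polynomials are $(Q(y)/\omega'(y))_{y\in E}$ with $\deg Q\le m-2$. Adding such a vector to the Lagrange representation gives (20) with $R(y)=1+(x-y)Q(y)/\omega(x)$. Moreover,
$$\frac1{|\omega'(j+\frac12)|}=\frac1{(n-1)!}\binom{n-1}j.$$
Hence
$$K_{n,d}(x)=\frac{2^{n-1}|\omega(x)|}{(n-1)!}\ \min_{\substack{\deg R\le m-1\\R(x)\ne0}}\ \mathbb E\,\frac{|R(Y)|}{|R(x)|\,|Y-x|},\tag{26}$$
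where $Y-\frac12$ is binomial with parameters $(n-1,\frac12)$. The variables $(2Y-n)/\sqrt n$ converge in law to $Z$, and each of their moments is bounded.

First let $x$ be bounded. Then
$$\frac{|\omega(x)|}{(n-1)!}\sim\frac{n^{1/2-x}}{|\Gamma(\frac12-x)|}.$$
Write a minimizer in (26) as $R(y)=S_n((2y-n)/\sqrt n)$, where the coefficient vector of $S_n$ has norm $1$. Along a subsequence, $S_n\to S\ne0$. Let $s$ be the coefficient of $z^{m-1}$ in $S$. Then
$$|R(x)|=(|s|+o(1))\,n^{(m-1)/2},\qquad\liminf\frac n2\,\mathbb E\frac{|R(Y)|}{|Y-x|}\ge\mathbb E|S(Z)|.$$
The last expectation is positive and at least $|s|L_{m-1}$. So the minimum in (26) is at least $(2L_{m-1}+o(1))n^{-(m+1)/2}$.

For the reverse inequality, take $S_n$ to be a fixed monic polynomial attaining $L_{m-1}$. The event $Y<n/4$ has exponentially small probability, and $|\cos\pi x|/|Y-x|\le\pi$ always. On the complementary event, uniform integrability applies. Thus, uniformly for bounded $x$,
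$$K_{n,d}(x)=(L_{m-1}+o(1))\frac{2^nn^{-m/2-x}}{|\Gamma(\frac12-x)|}+O(2^ne^{-cn}).$$

For $m+2\le x\le n/2$, take $R=1$ in (26). Log-convexity of $\Gamma$ gives
$$K_{n,d}(x)\le2^{n-1}\frac{\Gamma(x+\frac12)\Gamma(n-x+\frac12)}{\Gamma(n)}\le C\,2^nn^{-m-3/2},$$
which is negligible. Now apply (25) with $n$ in place of $\lambda$. ∎

### Proof of Corollary 2

Suppose the ratio of the two sides tends to $0$ or $\infty$ along some sequence. Then $n\to\infty$, and after passing to a subsequence one of three cases holds.

1. **$\lambda$ is bounded.** Both sides are $\asymp1$, by the Coppersmith–Rivlin inequality and $0\le nH(\alpha)\le\lambda\log2$.
2. **$n-d=m$ is constant.** Then $\lambda\sim n$ and $e^{nH(\alpha)}\asymp2^nn^{-m/2}$, so Theorem 1(b) applies.
3. **$\min(\lambda,n-d)\to\infty$.** Theorem 1(a) applies.

In each case the ratio stays between positive constants, which is a contradiction. ∎
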